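\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\abs}{abs}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\Gh}{\widehat{\mathbb G}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{A Szeg\H{o} limit theorem for the eigenvalues of\\ non-self-adjoint translation-invariant operators}
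\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the eigenvalue distribution of truncated Wiener--Hopf operators and multilevel Toeplitz matrices for almost every smooth complex symbol, in every dimension. Let $A_{\Omega_L}(\sigma)$ be the restriction of a Fourier multiplier, with scalar or matrix-valued symbol $\sigma$, to a dilated Lipschitz domain in $\R^d$ or $\Z^d$. The asymptotics of $\tr h(A_{\Omega_L}(\sigma))$ are classical for entire $h$, but for complex symbols they do not locate the eigenvalues. We prove that Szeg\H{o}'s leading term is also correct for non-holomorphic test functions, almost surely for Gaussian symbols with arbitrary smooth mean and subexponentially decaying kernel. The symbol is drawn once and does not depend on $L$. This is an almost sure, multidimensional form of a conjecture of Widom. The decay condition is sharp: for Gaussian scalar symbols with exponentially decaying kernel the formula fails almost surely. For scalar kernels decaying like $\exp(-|x|^\gamma)$, $0<\gamma<1$, the exact exponent of the remainder is $d-1+\gamma$. It therefore exceeds the surface term that governs entire test functions.
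\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be $\R^d$ or $\Z^d$, with Lebesgue or counting measure, and let $\Gh$ be $\R^d$ or $\T^d=\R^d/2\pi\Z^d$, respectively. On $\Gh$ we write $d\xi$ for Lebesgue measure divided by $(2\pi)^d$. A \emph{symbol} is a bounded, integrable function $\sigma:\Gh\to\C^{n\times n}$, and its \emph{kernel} is $\check\sigma(x)=\int e^{ix\cdot\xi}\sigma(\xi)\,d\xi$. For a bounded measurable set $\Lambda\subset\G$ consider the operator
\[
\big(A_\Lambda(\sigma)u\big)(x)=\int_\Lambda\check\sigma(x-y)u(y)\,dy,\qquad u\in\mathsf L^2(\Lambda,\C^n).
\]
It is a \emph{truncated Wiener--Hopf operator} if $\G=\R^d$ and a \emph{multilevel Toeplitz matrix} if $\G=\Z^d$. In both cases it is trace class. For a trace class operator or a matrix $A$, and a \emph{test function} $h:\C\to\C$ with $h(0)=0$, we put
\[
\tr h(A):=\sum_j h(\lambda_j),
\]
where $\lambda_j$ are the non-zero eigenvalues of $A$, repeated according to algebraic multiplicity. By Lidskii's theorem this is the usual trace if $h$ is entire.

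Fix a bounded Lipschitz domain $\Omega\subset\R^d$ and set $\Omega_L:=(L\cdot\Omega)\cap\G$. Szeg\H{o}'s first limit theorem is the formula
\begin{equation}\label{eq:szego}
\tr h\big(A_{\Omega_L}(\sigma)\big)=|\Omega_L|\int_{\Gh}\tr h(\sigma(\xi))\,d\xi+o(L^d),\qquad L\to\infty .
\end{equation}
It is classical in two situations: for self-adjoint symbols, and for arbitrary symbols with entire $h$. In the second one much more is known if $\G=\R^d$ and $\sigma$ is smooth. The next term has the order $L^{d-1}$ \cite{Widom1960}, and there is a complete expansion if $\partial\Omega$ is smooth \cite{Widom1985}. For polygons and scalar symbols, Pfirsch \cite{Pfirsch} proved that
\begin{equation}\label{eq:polygon}
\tr h\big(A_{\Omega_L}(\sigma)\big)=L^2c_2+Lc_1+c_0+\mathcal O(L^{-\infty}),
\end{equation}
where $c_0$ contains contributions from the corners.

These expansions allow complex symbols, but then they say little about the position of the eigenvalues. For instance, the Toeplitz matrices with symbol $e^{i\xi_1}$ are nilpotent. They satisfy \eqref{eq:szego} for all entire $h$, and violate it for $h(z)=|z|^2$. So the basic question behind \eqref{eq:polygon} is left open: are the eigenvalues of $A_{\Omega_L}(\sigma)$ distributed like the values of $\sigma$? If so, one says that they are \emph{canonically distributed}.

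For $d=1$ this question has a long history. If $\sigma$ is a trigonometric polynomial, the limiting distribution was found by Schmidt and Spitzer \cite{SchmidtSpitzer} and Hirschman \cite{Hirschman}, and as a rule it is not the canonical one. Widom \cite{Widom1990,Widom1994} conjectured that such deviations are exceptional and occur only for symbols that continue analytically to an annulus. He verified this for certain symbols with singularities; see also \cite{BBE}. Tilli \cite{Tilli} proved canonical distribution if the essential range of $\sigma$ has empty interior and connected complement.

For $d\ge2$, Tilli's criterion remains valid for Toeplitz matrices on boxes \cite{DNS}. However, the range of a typical complex function of two or more variables has interior points. For such symbols we know of no earlier theorem on the eigenvalue distribution, apart from explicitly solvable examples. For trigonometric polynomials there is a conjectural non-canonical formula in the physics literature on the non-Hermitian skin effect \cite{WSW}. Much more is known if one adds a small random matrix or a random potential. This restores the canonical distribution for Toeplitz matrices \cite{BPZ,SV}, for quantized tori \cite{Bertoni,CZ,Vogel} and for semiclassical operators \cite{Hager,Sjostrand}. Such perturbations destroy the translation invariance, and they are chosen anew for each value of the large parameter.

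We prove that no perturbation of this kind is needed. For almost every smooth symbol, the eigenvalues of the operators $A_{\Omega_L}(\sigma)$ themselves are canonically distributed. This holds for all $d$ and $n$ and for every $\Omega$, see Theorem \ref{thm:main}. Here ``almost every'' refers to Gaussian measures on symbols, and among these analyticity is the dividing line, as Widom's conjecture suggests; see Corollary \ref{cor:sharp}. We also estimate the remainder in \eqref{eq:szego}. For non-holomorphic $h$ it is in general not of surface order, in contrast to \eqref{eq:polygon}. Its exponent is determined by the decay of the kernel, see Theorems \ref{thm:rate} and \ref{thm:lower}.

The paper is organised as follows. Section \ref{sec:results} contains the results. The positive ones all rest on one estimate for determinants, Theorem \ref{thm:det}. Section \ref{sec:estimates} collects the inequalities needed for its proof, which occupies Sections \ref{sec:deformation} and \ref{sec:gauss}. In Section \ref{sec:traces} we pass from determinants to traces, and Section \ref{sec:lower} shows that the results are sharp. Elementary facts on Gaussian symbols are proved in the appendix.

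We use the following notation. The relation $f\lesssim g$ means $f\le Cg$ with a constant that does not depend on $L$, $\Lambda$, or the parameters $R$ and $T$ introduced below. For a matrix $a$, we denote by $|a|$ its Hilbert--Schmidt norm and by $s(a)$ its smallest singular value, and we set $\abs a:=(a^*a)^{1/2}$ and $\re a:=(a+a^*)/2$. The norm of $\mathsf L^p(\Gh)$ is $\|\cdot\|_p$, and
\[
\|\sigma\|_*:=\|\sigma\|_1+\|\sigma\|_\infty+\|\nabla\sigma\|_1+\|\nabla\sigma\|_\infty .
\]
For $\xi\in\Gh$, $|\xi|$ is the distance to the origin and $[\xi]:=\min\{|\xi|,1\}$. Area measure on $\C$ is written $d\lambda$. The parameter $L$ runs through the positive integers.

\section{Results}\label{sec:results}

\subsection{Gaussian symbols}
Let $\omega:[0,\infty)\to[0,\infty)$ be non-decreasing, with
\begin{equation}\label{eq:omega}
\int_\G(1+|x|)^{2d+2}e^{-2\omega(|x|)}\,dx<\infty .
\end{equation}
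This implies $\omega(r)\gtrsim\log r$ for large $r$. Let $W$ be an $n\times n$ matrix of independent standard complex white noises on $\G$, and put
\[
X(\xi):=\int_\G e^{-ix\cdot\xi}e^{-\omega(|x|)}\,dW(x).
\]
For $\G=\Z^d$ this is a Fourier series with independent Gaussian coefficients. Let $\psi$ be a positive Schwartz function if $\G=\R^d$, and let $\psi=1$ if $\G=\Z^d$. Given a deterministic symbol $\sigma_0$ in the Sobolev space $\mathsf W^{d+1,1}(\Gh)$, we call
\begin{equation}\label{eq:sigma}
\sigma:=\sigma_0+\psi X
\end{equation}
a \emph{Gaussian symbol}. The function $\omega$ governs the decay of the random part of the kernel. Adding a constant to $\omega$ makes this part as small as we like. If $\omega(r)/\log r\to\infty$, then $\psi X$ is almost surely a Schwartz function. Finally, we denote the remainder in Szeg\H{o}'s formula by
\[
\mathcal R_\Lambda(h,\sigma):=\tr h\big(A_\Lambda(\sigma)\big)-|\Lambda|\int_{\Gh}\tr h(\sigma(\xi))\,d\xi .
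\]

\subsection{Main result}
Our main theorem says that subexponential decay of the random kernel forces canonical distribution, whatever the mean $\sigma_0$ is.

\begin{theorem}\label{thm:main}
Let $\sigma$ be a Gaussian symbol with $\omega(r)/r\to0$ as $r\to\infty$. Then, almost surely,
\[
\tr h\big(A_{\Omega_L}(\sigma)\big)=|\Omega_L|\int_{\Gh}\tr h(\sigma(\xi))\,d\xi+o(L^d),\qquad L\to\infty,
\]
for all continuous $h:\C\to\C$ that vanish at $0$ and are real-differentiable there.
\end{theorem}

The conclusion can be stated without reference to a particular measure. A Borel subset of a Fr\'echet space is called \emph{Haar null} if there is a Borel probability measure that vanishes on all its translates. The complement of such a set is called \emph{prevalent}, and it is dense; see \cite{HSY}.

\begin{corollary}\label{cor:prevalent}
The symbols that satisfy the conclusion of Theorem \ref{thm:main} are prevalent in the Schwartz space $\mathcal S(\Gh)$, and also in $\mathsf W^{\infty,1}(\Gh)=\bigcap_N\mathsf W^{N,1}(\Gh)$.
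\end{corollary}

\begin{remark}\label{rem:main}
\begin{enumerate}
\item The second space is the symbol class of \cite{Pfirsch}. Thus the leading term of \eqref{eq:polygon} describes the actual eigenvalue distribution for almost every symbol in that class.
\item The shape of $\Omega$ enters only through the bounds $|\Omega_L|\asymp L^d$ and $\per(\Omega_L)\lesssim L^{d-1}$, where
\[
\per(\Lambda):=\sup_{x\in\G\setminus\{0\}}\frac{|\Lambda\setminus(\Lambda+x)|}{|x|}.
\]
For $\G=\R^d$ any bounded set of positive measure and finite perimeter is therefore allowed. Along an arbitrary sequence of sets with $\per(\Lambda)/|\Lambda|\to0$, one has $\mathcal R_\Lambda(h,\sigma)/|\Lambda|\to0$ in probability.
\end{enumerate}
\end{remark}

\subsection{The remainder and the role of analyticity}
The next theorem covers entire test functions as well as all $\mathsf C^2$-functions that vanish near the origin.

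\begin{theorem}\label{thm:rate}
Let $\sigma$ be a Gaussian symbol. Then, almost surely,
\[
\mathcal R_{\Omega_L}(h,\sigma)=\mathcal O\big(L^{d-1}\omega(L)\log^2L\big)
\]
for all $h\in\mathsf C^2(\C)$ that vanish at $0$ and are harmonic in a neighbourhood of $0$.
\end{theorem}

The factor $\omega(L)$ cannot be removed. This is a consequence of the following deterministic statement.

\begin{theorem}\label{thm:lower}
Let $n=1$ and $0<\gamma\le1$. Suppose that the symbol $\sigma$ satisfies, for some $c>0$,
\begin{equation}\label{eq:drift}
\int_\G|\check\sigma(x)|^2e^{c|x|^\gamma}dx<\infty,\qquad \mu(\sigma):=\int_\G x\,|\check\sigma(x)|^2dx\neq0 .
\end{equation}
Then there are a convex function $h\in\mathsf C^2(\C)$, vanishing near $0$, and a constant $c'>0$ such that
\[
\mathcal R_{\Omega_L}(h,\sigma)\le-c'L^{d-1+\gamma}\quad\text{for all large }L .
\]
\end{theorem}

\begin{corollary}\label{cor:sharp}
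Let $n=1$ and $0<\gamma\le1$. Let $\sigma$ be a Gaussian symbol such that $\omega(r)\ge cr^\gamma$ and $|\check\sigma_0(x)|+|\check\psi(x)|\lesssim e^{-c|x|^\gamma}$ for some $c>0$.
\begin{enumerate}[(i)]
\item If $\gamma=1$, the conclusion of Theorem \ref{thm:main} fails almost surely.
\item If $\gamma<1$ and $\omega(r)\lesssim1+r^\gamma$, then almost surely there is a test function $h$ as in Theorem \ref{thm:rate} with
\[
L^{d-1+\gamma}\lesssim|\mathcal R_{\Omega_L}(h,\sigma)|\lesssim L^{d-1+\gamma}\log^2L\quad\text{for all large }L .
\]
\end{enumerate}
\end{corollary}

In case (i) the symbol continues analytically to a complex neighbourhood of $\Gh$. In case (ii) it can be a Schwartz function, to which \eqref{eq:polygon} applies if $\Omega$ is a polygon in $\G=\R^2$. The second term then has the order $L$ or smaller for all entire test functions, while the exponent of the remainder is $1+\gamma$ for a suitable non-holomorphic one.

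\subsection{An estimate for determinants}
For $\lambda\neq0$ define
\[
\mathcal D_\Lambda(\sigma,\lambda):=\log\big|\det\big(I-\lambda^{-1}A_\Lambda(\sigma)\big)\big|-|\Lambda|\int_{\Gh}\log\big|\det\big(1-\lambda^{-1}\sigma(\xi)\big)\big|\,d\xi .
\]
Let $K\subset\C\setminus\{0\}$ be compact and put $d_K:=\min_K|\lambda|$. Let $f(s):=(s\log s)^{-2}$ for $s\le1/2$ and $f(s):=0$ for $s>1/2$. For $M\ge1$, denote by $\mathcal B(K,M)$ the set of $\mathsf C^1$-symbols with
\begin{equation}\label{eq:B}
\|\sigma\|_*\le M,\qquad\sup_{|\xi|\ge M}|\sigma(\xi)|\le\frac{d_K}{200},\qquad\int_K\int_{\Gh}f\big(s(1-\lambda^{-1}\sigma(\xi))\big)\,d\xi\,d\lambda\le M .
\end{equation}
On $\T^d$ the second condition is dropped. A Gaussian symbol lies almost surely in $\bigcup_M\mathcal B(K,M)$, see Lemma \ref{lem:gauss}.

\begin{theorem}\label{thm:det}
Let $\sigma$ be a Gaussian symbol and fix $K$ and $M$. There are constants $C$ and $R_0$ with the following property. Let $\Lambda\subset\G$ be bounded and measurable with $\per(\Lambda)<\infty$, let $R\ge R_0$ and $T\ge\omega(R)+\log R$, and set
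\begin{equation}\label{eq:calE}
\mathcal E:=\frac{|\Lambda|}{R}+\per(\Lambda)\log^2R .
\end{equation}
Then
\[
\PP\Big(\sigma\in\mathcal B(K,M)\ \text{ and }\ \int_K|\mathcal D_\Lambda(\sigma,\lambda)|\,d\lambda>CT\mathcal E\Big)\le Ce^{-T}.
\]
The same holds, with the same constants, if the integral defining $X$ is restricted to $|x|\le R$.
\end{theorem}

The last statement gives an approximate result for band matrices, which is uniform in the size of the matrix.

\begin{corollary}\label{cor:band}
Let $\G=\Z^d$, let $\sigma_0$ be a trigonometric polynomial, and let $\sigma_R$ be the trigonometric polynomial obtained from \eqref{eq:sigma} by restricting the series $X$ to $|x|\le R$. For every $h$ as in Theorem \ref{thm:rate} and every $\epsilon>0$ there is a constant $C$ such that
\[
\PP\Big(|\mathcal R_\Lambda(h,\sigma_R)|>C\,\frac{\omega(R)}R\,|\Lambda|\Big)\le\epsilon
\]
whenever $R\ge C$ and $\Lambda$ is a finite set with $\per(\Lambda)R\log^2R\le|\Lambda|$.
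\end{corollary}

\begin{remark}
Three questions are not settled here. We do not decide whether a given smooth symbol has canonically distributed eigenvalues. We do not identify the limit for analytic symbols, in particular not for a fixed trigonometric polynomial. And we do not know whether the factor $\log^2L$ in Theorem \ref{thm:rate} is needed.
\end{remark}

\subsection{Strategy of the proofs}
An upper bound for $\mathcal D_\Lambda(\sigma,\lambda)$ is easy and needs no randomness. The difficulty is the lower bound. For $d\ge2$ the symbol $a=1-\sigma/\lambda$ typically has zeros around which its phase winds, and $A_\Lambda(a)$ may then have many extremely small singular values. We do not estimate these singular values.

Instead we unwind the phase. Write $a=e^{iH}\abs a$, with a discontinuous Hermitian function $H$, and consider the family $e^{izH}\abs a$, $z\in\C$. The integral of $\log|\det|$ of these symbols is a \emph{harmonic} function of $z$. Up to a small error, it bounds from above the subharmonic function $\log|\det A_\Lambda(e^{izH}\abs a)|$. At the interior point $z=0$ the symbol is positive, and there the bound is attained. A quantitative maximum principle shows that it is nearly attained for most $z$, even in a tiny disc of radius $r$ around $z=1$. The error grows only by the factor $\log(1/r)$.

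Next we cut off the kernel of this deformation at distance $R$. This costs an error of the order $|\Lambda|/R$. If $r$ is much smaller than $e^{-\omega(R)}$, the truncated deformation is a shift that hardly changes the Gaussian measure. Hence the lower bound holds for $\sigma$ itself with high probability. The total error per volume is about $\omega(R)/R$, which explains the hypothesis of Theorem \ref{thm:main}.

Some ingredients have well-known precedents. Upper bounds for Toeplitz determinants were combined with complex analysis by Johansson \cite{Johansson}. Christiansen \cite{Christiansen} used plurisubharmonicity to pass from one example to generic parameters in the theory of resonances. The passage from one good perturbation to most perturbations is a basic step in \cite{Hager,Sjostrand}. Our contribution is to find the good perturbation among the translation-invariant ones. Theorem \ref{thm:lower} combines the exponential conjugation of \cite{SchmidtSpitzer} with Berezin's inequality \cite{Berezin}.

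\section{Determinant estimates}\label{sec:estimates}

\subsection{The boundary of $\Lambda$}
The set $\Lambda$ enters all our estimates through the even function
\[
\kappa(\xi):=\Big|\int_\Lambda e^{-ix\cdot\xi}dx\Big|^2 .
\]

\begin{lemma}\label{lem:kappa}
For $R\ge3$,
\[
\int\kappa(\xi)\,d\xi=|\Lambda|,\qquad\int\kappa(\xi)[\xi]\,d\xi\lesssim\frac{|\Lambda|}R+\per(\Lambda)\log R,\qquad\int\kappa(\xi)[\xi]^2d\xi\lesssim\per(\Lambda).
\]
\end{lemma}

\begin{proof}
Plancherel's theorem gives the first identity, and also
\[
\int\kappa(\xi)|e^{ix\cdot\xi}-1|^2d\xi=2|\Lambda\setminus(\Lambda+x)|\le2|x|\per(\Lambda).
\]
Let $0<t\le1$. Average this over the points $x\in\G$ on the $k$-th positive coordinate half-axis with $|x|\le C/t$. If $C$ is large, the average of $|e^{ix\cdot\xi}-1|^2$ is at least $1$ whenever $|\xi_k|\ge t/\sqrt d$. Summing over $k$ gives $\int_{|\xi|>t}\kappa\lesssim\per(\Lambda)/t$. Now integrate over $t\in(0,1)$ against $dt$ or $2t\,dt$. In the first case use the trivial bound $|\Lambda|$ for $t<1/R$.
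\end{proof}

\subsection{Lower and upper bounds}
We refer to \cite{Simon} for trace ideals and determinants. Writing $\sigma$ as a product of two square-integrable functions shows that the trace norm of $A_\Lambda(\sigma)$ is at most $\sqrt n\,|\Lambda|\|\sigma\|_1$. Moreover,
\begin{equation}\label{eq:traces}
\tr A_\Lambda(\sigma)=|\Lambda|\int\tr\sigma\,d\xi,\qquad\tr A_\Lambda(\sigma)A_\Lambda(\sigma')=\iint\kappa(\xi-\eta)\tr\sigma(\eta)\sigma'(\xi)\,d\xi\,d\eta .
\end{equation}
If $g-1$ is a symbol, we put $A_\Lambda(g):=I+A_\Lambda(g-1)$ and $D(g):=\det A_\Lambda(g)$.

\begin{lemma}\label{lem:det}
Let $g-1$ and $b-1$ be symbols, and suppose that $b^{-1}$ is bounded.
\begin{enumerate}[(i)]
\item If $\re g\ge c>0$, then $\log|D(g)|\ge|\Lambda|\int\log\det\re g\,d\xi$. In particular $D(g)\ne0$.
\item With $Z(\xi,\eta):=g(\eta)b(\xi)^{-1}-1$ one has
\[
\log|D(g)|\le|\Lambda|\int\log|\det b|\,d\xi+\iint\kappa(\xi-\eta)\Big(\sqrt n\,|Z|+\tfrac12|Z|^2\Big)d\xi\,d\eta .
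\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B:=A_\Lambda(\re g)$. Then $A_\Lambda(g)=B^{1/2}(I+iB')B^{1/2}$ with a self-adjoint trace class operator $B'$, so $|D(g)|\ge\det B$. Let $\{u_j\}$ be an orthonormal eigenbasis of $B$. Jensen's inequality for the spectral measure of the Fourier multiplier $\re g$ gives
\[
\log\langle u_j,Bu_j\rangle\ge\langle u_j,A_\Lambda(\log\re g)u_j\rangle .
\]
Sum over $j$ and use \eqref{eq:traces}.

(ii) Put $B:=A_\Lambda((b^*b)^{-1})$. We have $A_\Lambda(g)^*A_\Lambda(g)\le A_\Lambda(g^*g)$. The inequality $\log x\le x-1$, applied to the eigenvalues of $B^{1/2}A_\Lambda(g^*g)B^{1/2}$, and \eqref{eq:traces} give
\[
2\log|D(g)|+\log\det B\le\tr\big(A_\Lambda(g^*g)B-I\big)=\iint\kappa(\xi-\eta)\big(|g(\eta)b(\xi)^{-1}|^2-n\big)d\xi\,d\eta .
\]
By (i), $\log\det B\ge-2|\Lambda|\int\log|\det b|\,d\xi$. Finally, $|1+Z|^2-n\le2\sqrt n\,|Z|+|Z|^2$.
\end{proof}

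\subsection{The polar decomposition}
For a unitary matrix $U$ and $\alpha\in\mathcal I:=[\pi/2,3\pi/2]$, let $H_\alpha(U)$ be the Hermitian matrix with spectrum in $(\alpha-2\pi,\alpha]$ and $e^{iH_\alpha(U)}=U$. It is a discontinuous function of $U$, but it is Lipschitz on average over $\alpha$.

\begin{lemma}\label{lem:polar}
Let $a=U\abs a$ and $a'=U'\abs a'$ with unitary $U,U'$. Then $|\abs a-\abs a'|\le\sqrt2\,|a-a'|$, and
\[
\int_{\mathcal I}|H_\alpha(U)-H_\alpha(U')|\,d\alpha\lesssim\min\Big\{1,\frac{|a-a'|}{s(a)}\Big\},
\]
with a constant that depends only on $n$.
\end{lemma}

\begin{proof}
The first bound is the inequality of Araki and Yamagami \cite{AY}. Together with
\[
(U'-U)\abs a=(a'-a)-U'(\abs a'-\abs a),
\]
it gives $|U-U'|\lesssim\min\{1,|a-a'|/s(a)\}$. For points $\zeta,\zeta'$ on the unit circle, $|H_\alpha(\zeta)-H_\alpha(\zeta')|$ is the length of the shorter arc between them, unless $e^{i\alpha}$ lies on this arc. So its integral over $\alpha$ is $\lesssim|\zeta-\zeta'|$. Now take orthonormal eigenbases, $Uu_j=\zeta_ju_j$ and $U'u'_k=\zeta'_ku'_k$. With respect to this pair of bases, $H_\alpha(U)-H_\alpha(U')$ and $U-U'$ have the entries
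\[
\big(H_\alpha(\zeta_j)-H_\alpha(\zeta'_k)\big)\langle u_j,u'_k\rangle\quad\text{and}\quad(\zeta_j-\zeta'_k)\langle u_j,u'_k\rangle .
\]
Summing over $j$ and $k$ shows that the integral in the lemma is $\lesssim|U-U'|$.
\end{proof}

\subsection{Small values of holomorphic functions}
The following is a form of Cartan's estimate.

\begin{lemma}\label{lem:cartan}
Let $F$ be holomorphic for $|z|<4$, with $|F|\le e^E$ and $|F(0)|\ge e^{-5E}$, where $E>0$. Then, for $u\ge1$, the set $\{|z|<2:\log|F(z)|<-26uE\}$ has area at most $Ce^{-3u}$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
There is an absolute constant $C$ such that $\int_{|z|<1/2}e^{-v}\le C$ for all subharmonic functions $v<1$ on the unit disc with $v(0)=0$, see \cite[Thm.~4.4.5]{Hormander}. Apply this to $v(z)=(7E)^{-1}\log|F(4z)/F(0)|$ and use Chebyshev's inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:det}: deformation to a positive symbol}\label{sec:deformation}

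This section is deterministic. We fix $K$ and $M$. Implied constants depend only on $d$, $n$, $K$, $M$ and $\psi$, and $R_0$ is large in terms of these data. If $\Gh=\R^d$, choose $\varphi\in\mathsf C_c^\infty(\R^d)$ with $0\le\varphi\le1$ and $\varphi(\xi)=1$ for $|\xi|\le M$. If $\Gh=\T^d$, let $\varphi=1$. The support of $\varphi$ is denoted by $S$, and its indicator function by $\chi_S$.

\subsection{Reference symbols}
The deformation will be built from a reference symbol $\tau$ close to $\sigma$, rather than from $\sigma$ itself. Given $\tau$ and $\lambda\in K$, put
\[
a:=1-\lambda^{-1}\tau,\qquad\varrho:=\big(s(a)+R^{-1}\big)^{-1},\qquad m:=\abs a+\delta\varphi,\qquad\delta:=C_1/R .
\]
The constant $C_1\ge\max\{1,1/d_K\}$ will be fixed in the proof of Lemma \ref{lem:base}, and we take $R_0\ge100C_1$. We call $\tau$ \emph{admissible} if
\begin{gather}
\|\tau\|_*\le M+1,\qquad|\tau(\xi)|\le d_K/100\ \text{ wherever }\varphi(\xi)<1,\label{eq:adm1}\\
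\int_K\int_S\varrho\,d\xi\,d\lambda\le M_1,\qquad\int_K\int_S\varrho^2\,d\xi\,d\lambda\le M_1\log^2R,\label{eq:adm2}
\end{gather}
where $M_1$ is the constant from the next lemma. For admissible $\tau$ we have $|m^{-1}|\lesssim\varrho$ everywhere, and $s(a)\ge0.99$ and $\varrho\lesssim1$ wherever $\varphi<1$. For any symbol $\sigma$ we set
\[
J(\sigma,\lambda):=\log|D(1-\lambda^{-1}\sigma)|-|\Lambda|\int\log\det m\,d\xi .
\]

\begin{lemma}\label{lem:reference}
There is a constant $M_1$ such that the following holds. If $\sigma\in\mathcal B(K,M)$ and $\|\sigma-\tau\|_*\le1/R$, then $\tau$ is admissible and
\[
\int_K|J(\sigma,\lambda)-\mathcal D_\Lambda(\sigma,\lambda)|\,d\lambda\lesssim|\Lambda|/R .
\]
\end{lemma}

\begin{proof}
Condition \eqref{eq:adm1} is clear for large $R_0$. Write $s:=s(1-\sigma/\lambda)$. Corresponding singular values of $a$ and $1-\sigma/\lambda$ differ by at most $1/(d_KR)\le\delta$, so $\varrho\lesssim(s+1/R)^{-1}$. Now \eqref{eq:adm2} follows from \eqref{eq:B} and the bounds
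\[
s^{-1}\lesssim1+f(s),\qquad(s+1/R)^{-2}\lesssim(1+f(s))\log^2R .
\]
Where $\varphi=1$, the difference $\log\det m-\log|\det(1-\sigma/\lambda)|$ lies between $0$ and $n\log(1+2\delta/s)\lesssim(1+f(s))/R$. Where $\varphi<1$, both matrices are close to $1$, and the modulus of the difference is $\lesssim|\sigma-\tau|+\delta\varphi$. Integrating gives the second claim.
\end{proof}

The aim of this section is the following statement.

\begin{proposition}\label{prop:deformation}
Let $\tau$ be admissible. There is a measurable function $E:K\to[0,\infty]$ with $\int_KE\,d\lambda\lesssim\mathcal E$, and for almost every $\lambda\in K$ there is a continuous family of symbols $v_z=\psi w_z$, $|z-1|\le1$, with these properties.
\begin{enumerate}[(i)]
\item The kernel $\check w_z$ is supported in $\{|x|\le R\}$, and $\|w_z\|_2\lesssim|z-1|$, $\|v_z\|_*\lesssim R|z-1|$.
\item Let $\|\sigma-\tau\|_*\le1/R$. Then $J(\sigma,\lambda)\le E(\lambda)$. Moreover, if $u\ge\log R$ and $z$ is uniformly distributed in the disc $|z-1|\le e^{-u}$, then $J(\sigma+v_z,\lambda)<-uE(\lambda)$ has probability $\lesssim e^{-u}$.
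\end{enumerate}
\end{proposition}

It is important that $E$ and $v_z$ depend on $\tau$ but not on $\sigma$. For the rest of this section $\tau$ is admissible and $\|\sigma-\tau\|_*\le1/R$. We may assume that $|\Lambda|>0$.

\subsection{The family of symbols}
Choose a Schwartz function $j\ge0$ on $\R^d$, with integral $1$, whose Fourier transform is supported in the unit ball. Put $j_R(\theta):=R^dj(R\theta)$. For a bounded function $c$ supported in $S$ define
\[
\Pi c:=\psi\cdot\big(j_R*(c/\psi)\big),
\]
where functions on $\T^d$ are regarded as periodic functions on $\R^d$. With $\eta':=\eta-\theta$ we have
\begin{equation}\label{eq:Pi}
(\Pi c-c)(\eta)=\int_{\R^d}j_R(\theta)\Big[c(\eta')-c(\eta)+\Big(\frac{\psi(\eta)}{\psi(\eta')}-1\Big)c(\eta')\Big]d\theta .
\end{equation}
Note that $|\psi(\eta)/\psi(\eta')-1|\lesssim|\theta|$ for $\eta'\in S$, and that $\int j_R(\theta)|\theta|^kd\theta\lesssim R^{-k}$ for $k=1,2$.

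By Fubini's theorem, for almost every $\lambda$ the matrix $a(\xi)$ is invertible for almost every $\xi$. Fix such a $\lambda$ and some $\alpha\in\mathcal I$. Write $a=U\abs a$ and $H:=H_\alpha(U)$. Where $\varphi<1$, the matrix $U$ is close to $1$. There $H$ is a smooth function of $\tau/\lambda$, with $|H|\lesssim|\tau|$ and operator norm at most $0.03$. In particular $H$ is bounded and integrable. For $z,t\in\C$ define
\begin{gather*}
\vartheta:=z\varphi+t(1-\varphi),\qquad b_{z,t}:=e^{i\vartheta H}m,\qquad c_z:=b_{z,1}-a-z\delta\varphi U,\\
r_z:=\lambda^{-1}(\tau-\sigma)+(\Pi c_z-c_z)-z\delta\varphi U,\qquad g_{z,t}:=b_{z,t}+r_z .
\end{gather*}
The parameter $z$ unwinds the phase on a compact set, and $t$ removes the small phase that remains outside it. The function $c_z$ is supported in $S$, and $c_1=0$. For $|z|\le4$ we have $\|c_z\|_\infty\lesssim|z-1|$. The definitions are made so that
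\begin{equation}\label{eq:gz1}
g_{z,1}=1-\lambda^{-1}(\sigma+v_z),\qquad v_z:=-\lambda\,\Pi c_z .
\end{equation}
Finally, consider the entire function
\[
F(z,t):=D(g_{z,t})\exp\Big(-|\Lambda|\int\big(\log\det m+i\vartheta\tr H\big)d\xi\Big).
\]
Its modulus is $|D(g_{z,t})|\exp(-|\Lambda|\int\log|\det b_{z,t}|\,d\xi)$.

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
There is a measurable function $E_0(\lambda,\alpha)\ge0$, independent of $\sigma$, such that
\[
\int_K\int_{\mathcal I}E_0\,d\alpha\,d\lambda\lesssim\mathcal E\qquad\text{and}\qquad\log|F(z,t)|\le E_0(\lambda,\alpha)\quad\text{for }|z|\le4,\ |t|\le2 .
\]
\end{lemma}

\begin{proof}
Write $b:=b_{z,t}$ and $V:=e^{i\vartheta H}$, and introduce
\[
\Delta(\xi,\eta):=|\tau(\xi)-\tau(\eta)|+|\varphi(\xi)-\varphi(\eta)|,\qquad p(\xi,\eta):=|H(\xi)-H(\eta)|+\Delta(\xi,\eta)\varrho(\xi).
\]
The matrices $V^{\pm1}$ are uniformly bounded, so $|b^{-1}|\lesssim\varrho$. We have $|V(\eta)-V(\xi)|\lesssim p(\xi,\eta)$, because $\varrho\gtrsim1$, and $|m(\eta)-m(\xi)|\lesssim\Delta(\xi,\eta)$ by Lemma \ref{lem:polar}. Hence the identity
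\[
b(\eta)b(\xi)^{-1}-1=\big(V(\eta)-V(\xi)\big)V(\xi)^{-1}+V(\eta)\big(m(\eta)-m(\xi)\big)m(\xi)^{-1}V(\xi)^{-1}
\]
gives
\begin{equation}\label{eq:ratio}
|b(\eta)b(\xi)^{-1}-1|\lesssim p(\xi,\eta).
\end{equation}

Next we estimate $r_z(\eta)b(\xi)^{-1}$, using \eqref{eq:Pi}. The matrix $b_{z,1}(\xi)b(\xi)^{-1}$ is bounded. So by \eqref{eq:ratio} for $t=1$, the term $b_{z,1}(\eta')-b_{z,1}(\eta)$ contributes $\lesssim p(\xi,\eta)+p(\xi,\eta')$. The same is true for $a(\eta')-a(\eta)$. All other terms contribute $\lesssim\varrho(\xi)e_\theta(\eta)$, where
\[
e_\theta(\eta):=|\sigma(\eta)-\tau(\eta)|+(|\theta|+R^{-1})\big(\chi_S(\eta)+\chi_S(\eta')\big).
\]
Thus $Z(\xi,\eta)=g_{z,t}(\eta)b(\xi)^{-1}-1$ satisfies
\[
|Z(\xi,\eta)|\lesssim\int j_R(\theta)\big(p(\xi,\eta)+p(\xi,\eta')+\varrho(\xi)e_\theta(\eta)\big)d\theta .
\]
We insert this into Lemma \ref{lem:det}(ii), and apply Jensen's inequality in $\theta$ to $|Z|^2$. For the terms with $e_\theta$ we use $\|e_\theta\|_\infty$ if $\xi\in S$, and $\|e_\theta\|_1$ together with $\varrho\lesssim1$ if $\xi\notin S$. Both norms are $\lesssim|\theta|+R^{-1}$. With
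\[
Q(\zeta):=\int(p+p^2)(\xi,\xi+\zeta)\,d\xi
\]
we obtain $\log|F(z,t)|\le E_0$, where for a sufficiently large constant $C$
\begin{equation}\label{eq:E0}
E_0:=C\,\frac{|\Lambda|}R\Big(1+\int_S\varrho\,d\xi+\frac1R\int_S\varrho^2d\xi\Big)+C\iint\kappa(\zeta)j_R(\theta)\big(Q(\zeta)+Q(\zeta-\theta)\big)d\theta\,d\zeta .
\end{equation}

It remains to integrate $E_0$. By \eqref{eq:adm2} the first term contributes $\lesssim|\Lambda|/R$. For the second one, Lemma \ref{lem:polar} gives
\[
\int_{\mathcal I}|H(\xi)-H(\eta)|\,d\alpha\lesssim\min\Big\{1,\frac{\Delta(\xi,\eta)}{s(a(\xi))}\Big\}\lesssim\big(\Delta(\xi,\eta)+R^{-1}\chi_S(\xi)\big)\varrho(\xi).
\]
In the last step we used that $s(a)<1/R$ can occur only on $S$. Since $H$ is bounded, the same estimate holds for $|H(\xi)-H(\eta)|^2$. By \eqref{eq:adm1}, the function $\xi\mapsto\Delta(\xi,\xi+\zeta)$ has $\mathsf L^\infty$- and $\mathsf L^1$-norm $\lesssim[\zeta]$. We use the former and \eqref{eq:adm2} on $S$, and the latter and $\varrho\lesssim1$ off $S$. This yields
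\[
\int_K\int_{\mathcal I}Q(\zeta)\,d\alpha\,d\lambda\lesssim R^{-1}+[\zeta]+[\zeta]^2\log^2R .
\]
As $[\zeta-\theta]\le[\zeta]+|\theta|$, Lemma \ref{lem:kappa} shows that the second term in \eqref{eq:E0} contributes $\lesssim\mathcal E$.
\end{proof}

\subsection{The lower bound at $z=0$}

\begin{lemma}\label{lem:base}
If $C_1$ and the constant in \eqref{eq:E0} are large enough, then $\log|F(0,1)|\ge-5E_0(\lambda,\alpha)$.
\end{lemma}

\begin{proof}
The function $c_0=e^{i(1-\varphi)H}(\abs a+\delta\varphi)-a$ does not involve the discontinuities of $H$. By Lemma \ref{lem:polar} it is Lipschitz. Its Lipschitz constant and supremum are bounded independently of $C_1$, because $\delta\le1$. So \eqref{eq:Pi} gives
\[
\|r_0\|_\infty+\|r_0\|_1\le C_2/R,
\]
with $C_2$ independent of $C_1$. We fix $C_1\ge2C_2$, so that $\|r_0\|_\infty\le\delta/2$.

Let $|t|\le2$. Where $\varphi=1$ we have $b_{0,t}=m\ge\delta$. Where $\varphi<1$, the operator norm of $b_{0,t}-1$ is at most $1/10$. Hence $\re g_{0,t}\ge\delta/2$, and $F(0,t)\neq0$ by Lemma \ref{lem:det}(i). For $t=0$ we have $g_{0,0}=m+r_0$ and $|r_0|\le s(m)/2$. Therefore
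\[
\log\det\re g_{0,0}\ge\log\det m-2n|r_0|/s(m),
\]
and Lemma \ref{lem:det}(i) gives
\[
-\log|F(0,0)|\lesssim|\Lambda|\int|r_0|\varrho\,d\xi\lesssim\frac{|\Lambda|}R\Big(1+\int_S\varrho\,d\xi\Big).
\]
So $\log|F(0,0)|\ge-E_0$ if the constant in \eqref{eq:E0} is large. The function $E_0-\log|F(0,t)|$ is harmonic and non-negative for $|t|<2$, and at most $2E_0$ at $t=0$. By Harnack's inequality it is at most $6E_0$ at $t=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deformation}]
Let $E(\lambda)$ be $27$ times the mean value of $E_0(\lambda,\alpha)$ over $\alpha\in\mathcal I$. For each $\lambda$ with $E(\lambda)<\infty$ choose $\alpha$ with $27E_0(\lambda,\alpha)\le E(\lambda)$. Define $v_z$ by \eqref{eq:gz1}, so that $w_z=-\lambda j_R*(c_z/\psi)$. Then (i) follows from $\|c_z\|_\infty\lesssim|z-1|$ and the choice of $j$.

Since $v_1=0$, we have $J(\sigma,\lambda)=\log|F(1,1)|\le E(\lambda)$. More generally, \eqref{eq:gz1} gives
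\[
J(\sigma+v_z,\lambda)=\log|F(z,1)|-|\Lambda|\,\im z\int\varphi\tr H\,d\xi .
\]
For $|z-1|\le1/R$ the last term is $\mathcal O(|\Lambda|/R)$, and we may assume that its modulus is at most $E_0$. By Lemmas \ref{lem:upper} and \ref{lem:base}, Lemma \ref{lem:cartan} applies to $F(\cdot,1)$. So $J(\sigma+v_z,\lambda)\ge-27uE_0$ in the disc $|z-1|\le e^{-u}$, outside a set of area $\lesssim e^{-3u}$. The disc has area $\pi e^{-2u}$, and (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:det}: shifting the Gaussian measure}\label{sec:gauss}

In this section the constants may also depend on the bound for $\EE\|\psi X\|_*$ in Lemma \ref{lem:gauss}(i). Parts (i) and (iii) of that lemma are all we use about $X$. So the proof also covers the last statement of the theorem.

Put $\epsilon:=e^{-2T}$, and let $X'$ and $X''$ be independent copies of $X$. We may assume that $\sigma=\tau+Y$, where
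\[
\tau:=\sigma_0+\sqrt{1-\epsilon^2}\,\psi X',\qquad Y:=\epsilon\,\psi X''.
\]
Let $\mathcal A$ be the event $\|Y\|_*\le1/(2R)$. By Markov's inequality, its complement has probability $\lesssim R\epsilon\le e^{-T}$. If $\mathcal A$ occurs and $\sigma\in\mathcal B(K,M)$, then Lemma \ref{lem:reference} applies. It is therefore enough to fix an admissible $\tau$ and to prove that
\begin{equation}\label{eq:goal}
\PP_Y\Big(\mathcal A\ \text{ and }\ \int_K|J(\tau+Y,\lambda)|\,d\lambda>CT\mathcal E\Big)\lesssim e^{-T},
\end{equation}
where $\PP_Y$ refers to $Y$ alone.

Take $E$ from Proposition \ref{prop:deformation}, and fix $\lambda$ such that $E(\lambda)<\infty$ and the family $v_z$ exists. For $u\ge4T$ consider the set
\[
\mathcal N_u:=\big\{y:\ \|y\|_*\le1/(2R),\ J(\tau+y,\lambda)<-uE(\lambda)\big\}.
\]
Let $|z-1|\le e^{-u}$. By Proposition \ref{prop:deformation}(i) and Lemma \ref{lem:gauss}(iii), the laws of $Y$ and $Y+v_z$ have total variation distance $\lesssim\epsilon^{-1}e^{\omega(R)}e^{-u}\le e^{3T-u}$. Hence
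\begin{equation}\label{eq:shift}
\PP_Y(Y\in\mathcal N_u)\le\PP_Y(Y+v_z\in\mathcal N_u)+Ce^{3T-u}.
\end{equation}
Also $\|v_z\|_*\lesssim Re^{-4T}\le R^{-3}$, so that $\|v_z\|_*\le1/(2R)$ for $R\ge R_0$. Thus $Y+v_z\in\mathcal N_u$ implies both
\[
\|Y\|_*\le1/R\qquad\text{and}\qquad J(\tau+Y+v_z,\lambda)<-uE(\lambda).
\]
For each fixed $Y$, this happens only for a proportion $\lesssim e^{-u}$ of the points $z$, by Proposition \ref{prop:deformation}(ii). Averaging \eqref{eq:shift} over $z$ gives
\[
\PP_Y(Y\in\mathcal N_u)\lesssim e^{3T-u},\qquad u\ge4T .
\]

On $\mathcal A$ we also have $J(\tau+Y,\lambda)\le E(\lambda)$. Integrating over $u$ and then over $\lambda$, we find
\[
\EE_Y\Big[\chi_{\mathcal A}\int_K\big(|J(\tau+Y,\lambda)|-4TE(\lambda)\big)_+d\lambda\Big]\lesssim e^{-T}\int_KE\,d\lambda\lesssim e^{-T}\mathcal E .
\]
By Markov's inequality, the probability that $\mathcal A$ occurs and the inner integral exceeds $\mathcal E$ is $\lesssim e^{-T}$. As $\int_K4TE\,d\lambda\lesssim T\mathcal E$, this proves \eqref{eq:goal} and Theorem \ref{thm:det}.\qed

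\section{Proof of Theorems \ref{thm:main} and \ref{thm:rate}}\label{sec:traces}

Let $h\in\mathsf C^2(\C)$ vanish at $0$ and be harmonic near $0$. The eigenvalues of $A_\Lambda(\sigma)$ and of $\sigma(\xi)$ have modulus at most $\|\sigma\|_\infty$. So we may multiply $h$ by a cut-off function and assume that it has compact support. Then its Laplacian $\nabla^2h$ is supported in a compact set $K\subset\C\setminus\{0\}$, and
\[
h(z)=h(z)-h(0)=\frac1{2\pi}\int_K\nabla^2h(\lambda)\log|1-z/\lambda|\,d\lambda .
\]
We sum this over the eigenvalues. Fubini's theorem applies because $\int_K|\log|1-z/\lambda||\,d\lambda\lesssim|z|$. The result is
\begin{equation}\label{eq:green}
\mathcal R_\Lambda(h,\sigma)=\frac1{2\pi}\int_K\nabla^2h(\lambda)\,\mathcal D_\Lambda(\sigma,\lambda)\,d\lambda .
\end{equation}
Since $\Omega$ is Lipschitz, $|\Omega_L|\asymp L^d$ and $\per(\Omega_L)\lesssim L^{d-1}$. For $\G=\Z^d$ the second bound follows by decomposing a translation into unit steps.

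\begin{proof}[Proof of Theorem \ref{thm:rate}]
Apply Theorem \ref{thm:det} with $\Lambda=\Omega_L$, $R=L$ and $T=\omega(L)+2\log L$. Then $T\mathcal E\lesssim L^{d-1}\omega(L)\log^2L$, and the exceptional probabilities are summable in $L$. We use the Borel--Cantelli lemma for all $M\in\mathbb N$ and for a sequence of annuli $K$ exhausting $\C\setminus\{0\}$. By Lemma \ref{lem:gauss}(ii), almost surely
\[
\int_K|\mathcal D_{\Omega_L}(\sigma,\lambda)|\,d\lambda=\mathcal O\big(L^{d-1}\omega(L)\log^2L\big)
\]
for all compact $K\subset\C\setminus\{0\}$. Now use \eqref{eq:green}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Argue in the same way with $R=\sqrt L$ and $T=\omega(R)+4\log R$. Then $\mathcal E\lesssim L^d/R$, and $T\mathcal E=o(L^d)$ because $\omega(R)=o(R)$. So, almost surely, $\mathcal R_{\Omega_L}(h,\sigma)=o(L^d)$ for all $h\in\mathsf C_c^2(\C\setminus\{0\})$.

Now let $h$ be as in the theorem. By Lidskii's theorem and \eqref{eq:traces}, the remainder vanishes for the test functions $z$ and $\bar z$. So we may assume that $h(z)=o(|z|)$ as $z\to0$. Given $\epsilon>0$, there is $\tilde h\in\mathsf C^2_c(\C\setminus\{0\})$ with $|h(z)-\tilde h(z)|\le\epsilon|z|$ for $|z|\le\|\sigma\|_\infty$. By Weyl's inequality, the sum of the moduli of the eigenvalues is at most the trace norm. Hence
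\[
|\mathcal R_\Lambda(h-\tilde h,\sigma)|\le2\epsilon\sqrt n\,|\Lambda|\|\sigma\|_1,
\]
and the theorem follows.
\end{proof}

The last statement of Remark \ref{rem:main} is proved likewise. One takes $T=\omega(R)+\log R$ and lets $R\to\infty$ so slowly that $\per(\Lambda)R\log^2R\le|\Lambda|$.

\begin{proof}[Proof of Corollary \ref{cor:prevalent}]
For $h\in\mathsf C_c(\C\setminus\{0\})$, the quantity $\mathcal R_\Lambda(h,\sigma)$ depends continuously on $\sigma$ in either space. By the approximation argument above, countably many such $h$ suffice to test the conclusion. So the exceptional set is a Borel set. Take $\omega(r)=\sqrt r$. By Lemma \ref{lem:gauss}(i), the law of $\psi X$ is a Borel probability measure on both spaces. Since $\sigma_0$ in Theorem \ref{thm:main} is arbitrary, this measure vanishes on all translates of the exceptional set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:band}]
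By Lemma \ref{lem:gauss}(i), there is $M_0$ such that $\|\sigma_R\|_\infty\le M_0$ with probability at least $1-\epsilon/3$, for all $R$. This fixes the cut-off and the set $K$ in \eqref{eq:green}. By Lemma \ref{lem:gauss}(ii) we can choose $M$ such that $\sigma_R\in\mathcal B(K,M)$ with probability at least $1-\epsilon/3$, for all $R$. Now apply Theorem \ref{thm:det} with $T=\omega(R)+\log R$. For large $R$ we have $T\lesssim\omega(R)$, $\mathcal E\le2|\Lambda|/R$ and $Ce^{-T}\le\epsilon/3$.
\end{proof}

\section{Exponential conjugation -- Proof of Theorem \ref{thm:lower}}\label{sec:lower}

In this section $n=1$. We begin with Berezin's inequality for a non-normal operator.

\begin{lemma}\label{lem:berezin}
Let $\sigma\in\mathsf L^2(\Gh)$, and let $h\ge0$ be convex on $\C$ with $h(0)=0$. Then $\tr h(A_\Lambda(\sigma))\le|\Lambda|\int h(\sigma)\,d\xi$.
\end{lemma}

\begin{proof}
The operator is Hilbert--Schmidt. By Schur's triangularisation there is an orthonormal system $\{u_j\}$ in $\mathsf L^2(\Lambda)$ such that the non-zero eigenvalues are
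\[
\lambda_j=\langle u_j,A_\Lambda(\sigma)u_j\rangle=\int\sigma|\hat u_j|^2d\xi,\qquad\hat u_j(\xi):=\int_\Lambda e^{-ix\cdot\xi}u_j(x)\,dx .
\]
Jensen's inequality gives $h(\lambda_j)\le\int h(\sigma)|\hat u_j|^2d\xi$, and Bessel's inequality gives $\sum_j|\hat u_j(\xi)|^2\le|\Lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We first choose the test function. For $\epsilon>0$ let $h_\epsilon(z):=q(|z|)$, where $q(0)=q'(0)=0$, and $q''$ is continuous, takes values in $[0,2]$, vanishes on $[0,\epsilon]$ and equals $2$ on $[2\epsilon,\infty)$. Then $h_\epsilon$ is convex and its Hessian is bounded. Its real differential $dh_\epsilon(z)$ has norm at most $2|z|$ and converges to the differential of $|z|^2$ as $\epsilon\to0$. The function $i\nabla\sigma$ has the kernel $x\check\sigma(x)$. By dominated convergence and Plancherel's theorem,
\[
\nu:=\int dh_\epsilon(\sigma)[i\nabla\sigma]\,d\xi\longrightarrow2\re\int\bar\sigma\,i\nabla\sigma\,d\xi=2\mu(\sigma),\qquad\epsilon\to0 .
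\]
Fix $\epsilon$ so small that the vector $\nu\in\R^d$ is not zero, and put $h:=h_\epsilon$.

Let $\ell$ be the diameter of $\Omega$, and let $y:=-\beta L^{\gamma-1}\nu/|\nu|$ with a small constant $\beta>0$. Define $\sigma_y\in\mathsf L^2(\Gh)$ by
\[
\check\sigma_y(x):=e^{y\cdot x}\check\sigma(x)\ \text{ for }|x|\le\ell L,\qquad\check\sigma_y(x):=0\ \text{ otherwise}.
\]
Then $A_{\Omega_L}(\sigma_y)=e^{y\cdot x}A_{\Omega_L}(\sigma)e^{-y\cdot x}$, so the two operators have the same eigenvalues. For $|x|\le\ell L$ and small $\beta$ we have $|y\cdot x|\le\beta\ell^{1-\gamma}|x|^\gamma\le c|x|^\gamma/4$. Hence \eqref{eq:drift} and the bound $|e^s-1-s|\le s^2e^{|s|}$ give
\[
\|\sigma_y-\sigma-iy\cdot\nabla\sigma\|_2\lesssim|y|^2+L^{-2},
\]
uniformly in small $\beta$. By Lemma \ref{lem:berezin} and Taylor's formula,
\[
\frac{\mathcal R_{\Omega_L}(h,\sigma)}{|\Omega_L|}\le\int\big(h(\sigma_y)-h(\sigma)\big)d\xi\le y\cdot\nu+C\big(|y|^2+L^{-2}\big).
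\]
For small $\beta$ and large $L$, the right-hand side is at most $-\tfrac12\beta|\nu|L^{\gamma-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
By Theorems \ref{thm:rate} and \ref{thm:lower}, it suffices to verify \eqref{eq:drift} almost surely. Since $|x|^\gamma\le|x-x'|^\gamma+|x'|^\gamma$, the kernel of $\psi X$ at the point $x$ has the variance
\[
\int_\G|\check\psi(x-x')|^2e^{-2\omega(|x'|)}dx'\lesssim e^{-c|x|^\gamma}.
\]
This gives the first condition, with $c/2$ in place of $c$.

For the second one, fix $x_0\in\G\setminus\{0\}$ and a real-valued function $w_0\ne0$ with bounded, compactly supported kernel. Put $w(\xi):=e^{-ix_0\cdot\xi}w_0(\xi)$. The modulus of the kernel of $\psi w$ is symmetric about $x_0$, so $\mu(\psi w)=x_0\|\psi w\|_2^2\neq0$. Split off the component of $W$ in the direction $e^{\omega(|x|)}\check w(x)$. This gives $\sigma=\sigma'+\zeta\,\psi w$, where $\zeta$ is a non-degenerate complex Gaussian variable, independent of $\sigma'$. For fixed $\sigma'$, the vector $\mu(\sigma)$ is a polynomial in $\zeta$ and $\bar\zeta$ with leading term $|\zeta|^2\mu(\psi w)$. So it vanishes with probability zero.
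\end{proof}

\section*{Appendix}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}

Here we prove the properties of Gaussian symbols that were used above.

\begin{lemma}\label{lem:gauss}
Let $\sigma=\sigma_0+\psi X$ be a Gaussian symbol.
\begin{enumerate}[(i)]
\item One has $\EE\|\psi X\|_*<\infty$. If $\omega(r)/\log r\to\infty$, then $\psi X\in\mathcal S(\Gh)$ almost surely.
\item For every compact $K\subset\C\setminus\{0\}$, $\PP(\sigma\in\mathcal B(K,M))\to1$ as $M\to\infty$.
\item If $w\in\mathsf L^2(\Gh)$ and $\check w$ is supported in $\{|x|\le R\}$, then the laws of $X$ and $X+w$ have total variation distance $\lesssim e^{\omega(R)}\|w\|_2$.
\end{enumerate}
If the integral defining $X$ is restricted to $|x|\le R$, then the bounds in (i) and (iii) hold uniformly in $R$. For $\G=\Z^d$ the same is true of (ii).
\end{lemma}

\begin{proof}
(i) Each entry of $\partial^\beta X(\xi)$ has the variance $\int|x^\beta|^2e^{-2\omega(|x|)}dx$, which does not depend on $\xi$. By \eqref{eq:omega} it is finite for $|\beta|\le d+1$, so the $\mathsf W^{d+1,1}$-norm of $\psi X$ has finite expectation. Functions in $\mathsf W^{d,1}(\Gh)$ are continuous and bounded, and on $\R^d$ they vanish at infinity. This gives the first claim. If $\omega(r)/\log r\to\infty$, the same argument applies to all derivatives, with arbitrary polynomial weights.

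(ii) By the proof of (i), the first two conditions in \eqref{eq:B} hold almost surely for large $M$. In particular, the integrand in the third one vanishes outside a bounded set of $\xi$. So it suffices to bound its expectation, uniformly for $\lambda\in K$ and for $\xi$ in a compact set. There the entries of the matrix $1-\sigma(\xi)/\lambda$ are independent complex Gaussian variables whose variances are bounded below. If its smallest singular value is below $t$, then some column has distance less than $\sqrt n\,t$ from the span of the other columns. Conditionally on those columns, this has probability $\lesssim t^2$. A dyadic decomposition now bounds the expectation of $f(s(1-\sigma/\lambda))$ by a constant times $\sum_kk^{-2}$. On $\T^d$, Markov's inequality makes the conclusion uniform under the restriction to $|x|\le R$.

(iii) Adding $w$ to $X$ amounts to adding $k(x)\,dx$ to $dW(x)$, where $k(x)=e^{\omega(|x|)}\check w(x)$. This shifts a single standard Gaussian coordinate of $W$ by $\|k\|_{\mathsf L^2(\G)}\le e^{\omega(R)}\|w\|_2$ and leaves the others unchanged.
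\end{proof}

\end{document}
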